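# Weighing the composite nature of the $P_c(4450)$ and other near-threshold resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the proximity of a resonance to a threshold argues for a composite nature. We consider unitary amplitudes with arbitrary contact couplings, any number of bare states and $m\ge1$ open decay channels, and allow a broad class of continuous distributions for the couplings. For an $S$-wave pole at momentum $k$ from the threshold, we prove that the odds against a molecule vanish as $|k|^{(m+3)/2}$. The distribution of the non-molecular cases is found in closed form, and it depends neither on the number of bare states nor on the distribution of the couplings. On the third Riemann sheet this gives a parameter-free law for the branching fraction. In higher partial waves, proximity does not force compositeness. We illustrate the results with the $P_c(4450)$ and the three narrow $P_c$ states that superseded it.

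## 1 Introduction

The pentaquark candidate $P_c(4450)$ was found by LHCb in the $J/\psi p$ spectrum of $\Lambda_b\to K^-J/\psi p$ [1], about 1 MeV from the $\chi_{c1}p$ threshold [2]. Meißner and Oller [3] took this coincidence and the small width as evidence for a $\chi_{c1}p$ composite, similar to the $f_0(980)$. They set the total compositeness [4,5] to one, or to another chosen value, and solved for the partial widths. With more data the peak split into the $P_c(4440)$ and $P_c(4457)$, and the $P_c(4312)$ appeared [6]. The method has since been applied to these states [7] and to the light scalars [8]. In these studies either the total compositeness or a branching ratio is an input. The step from the position of the pole to its composite nature is not derived.

Part of this step is understood. An $S$-wave bound state exactly at threshold is purely composite [9]. At nonzero binding energy any compositeness is possible [9,10], but a compact state needs fine tuning [11]. The closest work to ours is that of Kinugawa and Hyodo [12]. They measured this tuning numerically by scanning the energy of one bare state, and then added a contact term, a decay width and a second channel. They also found that narrow single-channel resonances just above threshold are not composite [13]. We know of no general law for the probability that an unstable state of given mass and width is a molecule.

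In the following we derive such a law in the near-threshold limit. It consists of Eqs. (14)–(18) and covers any number of bare states and decay channels, both adjacent Riemann sheets, and all partial waves. It turns the assumption of Ref. [3] into a result with an exact exponent, and it shows where the assumption fails. The statistical view of threshold levels goes back to Barker [14]. Pole densities for random couplings are well studied away from thresholds [15], and we borrow from random matrix theory the method of counting eigenvalues through their eigenvectors [16].

## 2 Density of poles and the compositeness of the $P_c(4450)$

**Amplitudes.** We label the near-threshold channel by $0$ and the open channels by $i=1,\dots,m$. There are $N\ge1$ bare states, and $M=1+m+N$. The energy above threshold is $k^2/2\mu$, with $\mu$ the reduced mass, and $k$ is measured in units of a reference momentum $\beta$. The $T$-matrix is the channel block of $(V-\Lambda)^{-1}$, where $V$ is a real symmetric $M\times M$ matrix and

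$$\Lambda(k)=\mathrm{diag}(\lambda_0,\lambda_1,\dots,\lambda_m,\lambda_B\mathbb 1_N),\qquad \lambda_B=k^2/2 .\tag{1}$$

Eliminating the bare states gives the usual form of $T^{-1}$: a constant matrix, $N$ Castillejo–Dalitz–Dyson poles, and the loop functions $-\lambda_j$.

For the open channels, $\lambda_i$ is continued from the physical axis and is analytic in $k^2$. Absorbing constants into $V$, we set $\lambda_i(0)=i$. For channel 0 in partial wave $\ell$,

$$\lambda_0=F(k^2)+ik^{2\ell+1}H(k^2),\qquad F(0)=0,\quad H(0)=1,\tag{2}$$

with $F$ and $H$ real analytic. This includes relativistic loop functions. For $\ell\ge1$ we require $\rho=2F'(0)>0$, as holds for a regularized loop with positive spectral weight.

We describe our ignorance of the short-distance dynamics by a probability density $\mathcal P(V)$. We assume only that it is continuous and that

$$0<\mathcal P(V)\le \mathrm{const}\times\det(1+V^2)^{-(M+1)/2}.\tag{3}$$

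All nondegenerate Gaussians and the matrix Cauchy distribution qualify. The couplings may be correlated and need not be weak.

**Poles and partial widths.** Write $k=|k|e^{i\theta}$, $s=|\sin\theta|$ and $c=|\cos\theta|$. Decaying states lie on sheet II for $\pi/2<\theta<\pi$ and on sheet III for $-\pi/2<\theta<0$. The points $k$ and $-k$ have the same mass and width.

At a pole, $(V-\Lambda)\psi=0$ for some $\psi=(\psi_0,\psi_1,\dots,\psi_m,\phi)$. We normalize the bare part to $|\phi|=1$ and put $t=|\psi_0|^2$ and $\eta_j=\mathrm{Im}\,\lambda_j$. Since $V$ is real, $\psi^\dagger(\mathrm{Im}\,\Lambda)\psi=0$. This is flux conservation,

$$\sigma^2\equiv\sum_{i=1}^m\eta_i|\psi_i|^2=-\eta_0t-\eta_B .\tag{4}$$

With a prime denoting $d/dk$, the complex compositeness is

$$X=\lambda_0'\psi_0^2/J,\qquad J=\psi^T\Lambda'\psi .\tag{5}$$

Ref. [3] works with $|X|$. The partial widths defined by the residues are $\Gamma_j=\Gamma_P|k\eta_j\psi_j^2|/|\eta_BJ|$, where $\Gamma_P$ is the pole width. We write $\Gamma_{\rm op}=\sum_{i\geq1}\Gamma_i$.

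Let $r=t|\eta_0/\eta_B|$. For $\ell=0$ and small $k$, Eq. (4) gives

$$\begin{aligned}\text{II:}&\quad\sigma^2=|\eta_B|(1+r),& p&\equiv\frac{r}{1+r}=\frac{\Gamma_0}{\Gamma_{\rm op}},\\ \text{III:}&\quad\sigma^2=|\eta_B|(1-r),& r&=\frac{\Gamma_0}{\Gamma_0+\Gamma_{\rm op}} .\end{aligned}\tag{6}$$

The change of sign between the sheets is known [8]. On sheet II the channel-0 wave function is square integrable, and its squared norm relative to that of the bare part is $r$. Hence $p$ is the probability of finding channel 0 in the normalizable part of the state. On sheet III, $r$ is the branching fraction into channel 0.

Let $n(k,t)\,d^2k\,dt$ be the mean number of poles in the given cell, and let $n(k)=\int dt\,n(k,t)$. Probabilities at a given pole position are computed with the weight $n(k,t)/n(k)$.

A rough count suggests what to expect. To place a molecule within $|k|$ of threshold, one tunes an inverse scattering length to order $|k|$ and $m$ decay couplings to order $|k|^{1/2}$. For a compact state one tunes the mass to order $|k|^2$, the decay couplings to order $|k|$, and the coupling to channel 0 to order $|k|^{1/2}$. The ratio of the two volumes is $|k|^{(m+3)/2}$. This count does not control strong mixing or nearly degenerate levels, so we now give a derivation.

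**The threshold density.** All limits are $k\to0$ at fixed $\theta$. The sign $\simeq$ means that the ratio tends to one. The constants implied by $\lesssim$ are independent of $|k|$ and $t$. Put $J_0=t\lambda_0'+k$. The density vanishes unless $\sigma^2>0$, and in that region we prove

$$n(k,t)\lesssim t^{-1/2}\sigma^{m-2}|J_0|^2(1+t)^{-(M+2)/2},\tag{7}$$

$$n(k,t)\simeq w(t)\,t^{-1/2}\sigma^{m-2}|J_0|^2 .\tag{8}$$

Equation (7) holds for all $t$. Equation (8) holds at fixed $t$, and for $\ell=0$ also at fixed $r$. In both cases $X-t\lambda_0'/J_0\to0$ in probability. The dynamics enters only through

$$w(t)=\frac{S_m}{4(1+t)^{(M+2)/2}}\int d\hat x\int d\widetilde V\;\mathcal P(V)\,\big|\det(\widetilde V-i\Pi)\big| .\tag{9}$$

Here $S_m$ is the area of the unit sphere in $\mathbb R^m$, $\hat x$ runs over the unit sphere of $\mathbb R^N$, and $\Pi$ projects on the open channels. The matrix $V$ annihilates the vector $(\sqrt t,0,\hat x)$ and equals $\widetilde V$ on its orthogonal complement.

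*Step 1: an exact formula.* Take $|\psi|=1$ for the moment. The poles are the zeros of the map $(k,[\psi])\mapsto(V-\Lambda)\psi$ on $\mathbb C\times\mathbb{CP}^{M-1}$. The range of $V-\Lambda$ at a simple pole consists of the vectors $z$ with $\psi^Tz=0$. The complex Jacobian therefore has modulus $|J|D$, where $D$ is the product of the $M-1$ largest singular values of $V-\Lambda$. By the coarea (Kac–Rice) formula, the mean density of zeros is

$$\int dV\,\mathcal P(V)\,\delta^{2M}\big((V-\Lambda)\psi\big)\,|J|^2D^2 .$$

Degenerate zeros occur only for a null set of $V$, by Sard's theorem.

Write $\psi=a+ib$. The real vectors $a$ and $b$ are independent, since a real null vector would be annihilated by the invertible matrix $\mathrm{Im}\,\Lambda$. Choose an orthonormal basis whose first two vectors span their plane. Then $V$ has a $2\times2$ block $V_\parallel$, an $(M-2)\times2$ block $V_\times$ and a remaining block $V_\perp$.

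The delta functions fix the first two columns of $V$, with Jacobian $|a\wedge b|^{-M}$. Because $V_\parallel$ is symmetric, one delta function is left over, namely $|a\wedge b|\,\delta(\psi^\dagger\,\mathrm{Im}\Lambda\,\psi)$. The density is thus $\delta(\psi^\dagger\,\mathrm{Im}\Lambda\,\psi)\,|J|^2I$, with

$$I=|a\wedge b|^{-(M-1)}\int dV_\perp\,\mathcal P(V)\,D^2 .$$

We return to $|\phi|=1$. The Fubini–Study volume is $|\psi|^{-2M}d^2\psi_0\prod_i d^2\psi_i\,d\phi$, with $d\phi$ the volume of $\mathbb{CP}^{N-1}$. Restoring the norm in the other factors turns $|\psi|^{-2M}$ into $|\psi|^{-4}$. We fix the overall phase by

$$\phi=x+iy,\quad x\cdot y=0,\quad|x|\ge|y|,\qquad\psi_0=\sqrt t\,e^{i\alpha},\quad|\alpha|<\pi/2 .$$

Then $d\phi=j\,d\hat x\,d^{N-1}y$, where $\hat x=x/|x|$ and $j=(1-2|y|^2)(1-|y|^2)^{(N-3)/2}$ is bounded. For $N=1$, $y$ is absent and $\hat x=\pm1$.

Finally put $\psi_i=\sigma\xi_i/\sqrt{\eta_i}$, with $\xi$ on the unit sphere of $\mathbb C^m$. Integrating the delta function gives the exact result

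$$n(k,t)=\frac{\sigma^{2m-2}}{4\prod_i\eta_i}\int d\hat x\,d\xi\,d\alpha\,d^{N-1}y\;\frac{j\,|J|^2}{|\psi|^4}\,I .\tag{10}$$

We rescale $y=\sigma v_\perp$ and $\alpha=\sigma\sqrt{(1+t)/t}\;v_0$. With $v=(v_0,v_\perp)\in\mathbb R^N$, the Jacobian is $\sigma^N\sqrt{(1+t)/t}$.

*Step 2: a uniform bound.* We have $V-\Lambda=(V-i)\,[1+(V-i)^{-1}(i-\Lambda)]$. The second factor is bounded, and all singular values of the first are at least one. Hence $D\lesssim|\det(V-i)|$, and Eq. (3) gives

$$\mathcal PD^2\lesssim|\det(V-i)|^{-(M-1)} .$$

This majorant can be integrated exactly. The Schur complement formula reads

$$\det(V-i)=\det(V_\parallel-i)\det(V_\perp-R-iQ),\qquad Q=1+V_\times(1+V_\parallel^2)^{-1}V_\times^T,$$

with $R$ real and symmetric. Substitute $V_\perp=R+Q^{1/2}WQ^{1/2}$, which has Jacobian $(\det Q)^{(M-1)/2}$. The integral of $\det(1+W^2)^{-\gamma}$ over real symmetric $d\times d$ matrices converges for $\gamma>d/2$ [17]. Here $d=M-2$ and $\gamma=(M-1)/2$, so

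$$\int\frac{dV_\perp}{|\det(V-i)|^{M-1}}=\mathrm{const}\times\det\big(1+V_\parallel^2+V_\times^TV_\times\big)^{-(M-1)/2}.\tag{11}$$

The last determinant times $|a\wedge b|^2$ is the Gram determinant $\Delta$ of the real and imaginary parts of $\Psi=(\psi,\Lambda\psi)$. Thus $I\lesssim\Delta^{-(M-1)/2}$.

By the Cauchy–Binet formula, $\Delta=\sum_{l<l'}(\mathrm{Im}\,\bar\Psi_l\Psi_{l'})^2$. We keep three groups of terms.

- Pairs of components of $\phi$ give $|x|^2|y|^2\ge|y|^2/2$.
- Pairs of $\psi_0$ with a component of $\phi$ give $t(|y|^2\cos^2\alpha+|x|^2\sin^2\alpha)$. This is at least $t|y|^2$ and at least $\frac12t\sin^2\alpha$.
- Pairs of $\psi_0$ or a component of $\phi$ with $\psi_i$ or $\lambda_i\psi_i$ give $\gtrsim(1+t)\sigma^2$. Indeed, $(\mathrm{Im}\,\zeta)^2+(\mathrm{Im}\,\lambda_i\zeta)^2\ge|\zeta|^2/2$ for all $\zeta$ when $\lambda_i$ is close to $i$.

Together they give

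$$\Delta\gtrsim(1+t)(\sigma^2+|y|^2)+t\alpha^2=(1+t)\,\sigma^2\,(1+|v|^2).\tag{12}$$

It remains to bound

$$J=\lambda_0'te^{2i\alpha}+k(1-2|y|^2)+\sum_i\lambda_i'\psi_i^2 .$$

On our rays the limiting phases of $\lambda_0'$ and $k$ are not opposite, so $|J_0|\gtrsim t|\lambda_0'|+|k|$. Also $\sigma^2\lesssim|kJ_0|$ and $\lambda_i'=O(k)$. Hence $|J|\lesssim|J_0|$, and $J/J_0\to1$ whenever $\alpha,y\to0$.

Since $|\psi|^2\ge1+t$, the rescaled integrand of Eq. (10) is bounded by the right-hand side of Eq. (7) times $(1+|v|^2)^{-(N+m)/2}$. This function is integrable over $\mathbb R^N$ because $m\ge1$, which proves Eq. (7).

*Step 3: the limit.* In the cases stated after Eq. (8), $t$ tends to a finite limit $t_*\ge0$ and $\sigma^2$ is comparable to $|\eta_0|t+|\eta_B|$. Moreover, $r$ stays away from zero. It follows that

$$\sigma^2/t\to0,\qquad(|\eta_0|\sqrt t+|\eta_B|)/\sigma\to0 .$$

At fixed $\hat x$, $\xi$ and $v$ we therefore have $\alpha,y\to0$ and $a\to a_*=(\sqrt{t_*},0,\hat x)$. The part of $b/\sigma$ orthogonal to $a$ tends to

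$$u=v_0e+v_\perp+\mathrm{Im}\,\xi,\qquad e=(1,0,-\sqrt{t_*}\,\hat x)/\sqrt{1+t_*}.$$

Thus $|a\wedge b|/\sigma\to\sqrt{1+t_*}\,|u|$. The conditions $Va=\mathrm{Re}(\Lambda\psi)$ and $Vb=\mathrm{Im}(\Lambda\psi)$ become $Va_*=0$ and $Vu=\mathrm{Re}\,\xi$. Also $D\to|\det(\widetilde V-i\Pi)|$.

For $u\ne0$ the limit may be taken inside the $V_\perp$ integral. Its majorant converges pointwise and, by Eq. (11), so does the integral of the majorant. Step 2 then justifies the limit in the outer integrals. This also proves the statement about $X$.

Collecting the powers of $\sigma$ and $t$ gives Eq. (8) with $w=\frac14(1+t)^{-(M+2)/2}\int d\hat x\,L$, where

$$\begin{aligned}L&=\int d\xi\,d^Nv\;|u|^{-(M-1)}\int dV_\perp\,\mathcal PD^2\\&=2\int d\widetilde V\,\mathcal PD^2\int d^m\xi_R\,d^{M-1}u\;\delta^{M-1}(\widetilde Vu-\xi_R)\,\delta(|\xi_R|^2+|\Pi u|^2-1)\end{aligned}$$

and $\xi_R=\mathrm{Re}\,\xi$. Let $K$ be the open-channel block of $\widetilde V^{-1}$. The $u$ integral gives $|\det\widetilde V|^{-1}$ and sets $\Pi u=K\xi_R$. The $\xi_R$ integral gives $\frac12S_m\det(1+K^2)^{-1/2}$. Since

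$$|\det\widetilde V|\,\det(1+K^2)^{1/2}=|\det(\widetilde V-i\Pi)|,$$

one power of $D$ cancels and we obtain Eq. (9).

The integrand of Eq. (9) is $\lesssim\det(1+\widetilde V^2)^{-M/2}$, which is integrable [17]. Therefore $w$ is continuous and positive on $[0,\infty)$, and $w\lesssim(1+t)^{-(M+2)/2}$. This completes the proof of Eqs. (7)–(9).

**The two Riemann sheets.** Let $\ell=0$, so that $\eta_0\simeq\mathrm{Re}\,k$ and $|J_0|\simeq|t-ik|$. Define

$$w_1=\int_0^\infty dt\,w(t)\,t^{(m+1)/2},\qquad A=\frac{w(0)}{w_1},\qquad f_\pm(r)=\frac{(1\pm r)^{m/2-1}}{\sqrt r}\big[c^2+s^2(1\pm r)^2\big].\tag{13}$$

On sheet II at fixed $t$, Eq. (8) gives $n(k,t)/|\mathrm{Re}\,k|^{m/2-1}\to w(t)\,t^{(m+1)/2}$. By Eq. (7) this ratio is $\lesssim t^{-1/2}(1+t)^{-(N+1)/2}$, which is integrable. Hence

$$n_{\rm II}(k)\simeq w_1|\mathrm{Re}\,k|^{m/2-1},\qquad X\to1,\qquad 1-p\simeq\frac{\mathrm{Im}\,k}{t}.\tag{14}$$

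The last two relations hold in probability, and $t$ has the limiting density $w(t)\,t^{(m+1)/2}/w_1$. A typical pole on sheet II is thus almost entirely composite.

At fixed $r$ we have instead $t\simeq rs|k|$, $\sigma^2=cs|k|^2(1\pm r)$ and $|J_0|^2\simeq|k|^2[c^2+s^2(1\pm r)^2]$. The upper sign refers to sheet II. Equation (8) becomes

$$n(k,t)\,dt\simeq w(0)\,|\mathrm{Re}\,k|^{m/2-1}s^{(m-1)/2}|k|^{(m+3)/2}f_\pm(r)\,dr ,$$

and Eq. (7) gives an integrable majorant of the same form on bounded ranges of $r$. Dividing by Eq. (14), we obtain our main result. On sheet II, for every $0<p_0<1$,

$$\boxed{\ \mathrm{Prob}(p\le p_0\mid k)\simeq A\,s^{(m-1)/2}\,|k|^{(m+3)/2}\int_0^{p_0/(1-p_0)}dr\,f_+(r).\ }\tag{15}$$

At equal mass and width, the odds of sheet III against sheet II are

$$\frac{n_{\rm III}}{n_{\rm II}}\simeq A\,s^{(m-1)/2}\,|k|^{(m+3)/2}\int_0^1dr\,f_-(r).\tag{16}$$

Both the bare spectrum and the distribution of the couplings enter only through the number $A$. Each further open channel raises the exponent by $1/2$, because a small width costs a molecule less tuning than it costs a compact state. This does not contradict the reduction of compositeness by decay found in Ref. [12], since we hold the complex pole position fixed.

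If the pole is known to lie on sheet III, even $A$ drops out. The branching fraction $r$ has the limiting density

$$\boxed{\ \frac{r^{-1/2}(1-r)^{m/2-1}\,\big[c^2+s^2(1-r)^2\big]}{B\!\left(\frac12,\frac m2\right)\Big[c^2+s^2\frac{m(m+2)}{(m+1)(m+3)}\Big]},\qquad X\to-\frac{rs}{(1-r)s+ic},\ }\tag{17}$$

where $B$ is Euler's beta function. Two known limits are reproduced. For $s\to0$ the density is the beta distribution implied by Porter–Thomas partial widths [18]. For $r\to1$ one finds the single-channel value $X=-i\tan\theta$ [13].

For all $r$, the limit in Eq. (17) has $\mathrm{Re}\,X\le0$ and $|1-X|\ge1$. The two sheets therefore describe very different states, even where $|X|$ is similar on both, as it is in Ref. [3].

**Higher partial waves.** For $\ell\ge1$ we have $\sigma^2\simeq|\eta_B|(1+\rho t)$ and $J_0\simeq k(1+\rho t)$ on both sheets, uniformly in $t$. Equations (7) and (8) then give, in distribution,

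$$X\to\frac{\rho t}{1+\rho t},\qquad t\ \text{having density}\ \propto w(t)\,t^{-1/2}(1+\rho t)^{m/2+1}.\tag{18}$$

The limiting density of $X$ is positive on all of $(0,1)$, so proximity to the threshold does not select a molecule. This matters for the $P_c(4450)$. None of the assignments favored in Ref. [1], namely $5/2^\pm$ and $3/2^-$, allows $\chi_{c1}p$ in an $S$ wave.

**The $P_c$ states.** Call a pole non-molecular if it lies on sheet III or has $p\le1/2$. By Eqs. (15) and (16), the odds for this in an $S$ wave are

$$\mathcal O\simeq A\,s^{(m-1)/2}|k|^{(m+3)/2}\int_0^1dr\,(f_++f_-).\tag{19}$$

As a benchmark, let $\mathcal P$ be invariant under rotations among channel 0 and the bare states. The Gaussian orthogonal ensemble is an example. The inner integral in Eq. (9) is then constant, and $A=1/B\big(\frac{m+3}2,\frac N2\big)$.

For $N=1$ and $m=1$, $A=3/4$ and the integral in Eq. (19) is $4.90c^2+4.31s^2$. For $N=1$ and $m=2$, $A=8/3\pi$ and the integral is $4c^2+4.8s^2$. Table 1 shows the resulting odds.

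| State | Channel 0 | Pole minus threshold (MeV) | $\lvert k\rvert$ (MeV) | $s^2$ | $\mathcal O$, $m=1$ | $\mathcal O$, $m=2$ |
|---|---|---|---|---|---|---|
| $P_c(4450)$ | $\chi_{c1}p$ | $0.9-19.5i$ | 170 | 0.48 | 0.10 | 0.04 |
| $P_c(4312)$ | $\Sigma_c^+\bar D^0$ | $-5.8-4.9i$ | 127 | 0.88 | 0.05 | 0.02 |
| $P_c(4440)$ | $\Sigma_c^+\bar D^{*0}$ | $-19.5-10.3i$ | 221 | 0.94 | 0.16 | 0.09 |
| $P_c(4457)$ | $\Sigma_c^+\bar D^{*0}$ | $-2.5-3.2i$ | 95 | 0.81 | 0.03 | 0.01 |

*Table 1. Leading term of the odds against a molecule, for the benchmark with $N=1$ and $\beta=1$ GeV. Central masses and widths [1,6] are used as pole positions, and isospin splittings are ignored. The entries scale as $\beta^{-(m+3)/2}$.*

These entries are illustrations, since we have not bounded the corrections at finite $|k|$. They show that the 1 MeV coincidence of the $P_c(4450)$ carries no special weight, because its distance from threshold is set by the half-width. Moreover, a state built from open-charm hadrons counts here as a bare state. If its coupling to $\chi_{c1}p$ is systematically suppressed, $A$ is much larger than in the benchmark and the inference is lost.

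The partial widths give tests that do not involve $A$. Take the $P_c(4450)$ with $m=1$, as in Ref. [3].

On sheet II, Eq. (14) implies $\Gamma_0/\Gamma_P\to1/s$ and $\Gamma_1/\Gamma_P\to1/s$. Both residue widths are then about 56 MeV, and the $J/\psi p$ coupling is about 6 GeV in the normalization of Ref. [3]. The couplings found there on this sheet, 1.9 GeV and 15.6 GeV, would give $p\approx10$ in Eq. (6). They cannot be realized by an amplitude of the form (1).

On sheet III, Eq. (17) gives

$$\langle r\rangle=\frac{8-7s^2}{16-10s^2}=0.41,\qquad\mathrm{Prob}(r>1/2)=0.39 .$$

Dominance of the $\chi_{c1}p$ mode is therefore not the generic outcome on this sheet. These fractions refer to residues. Count rates also depend on the production mechanism.

## 3 Summary

We have derived the distribution of the compositeness of an unstable state whose pole approaches a threshold, for any number of bare states and open channels and for every distribution of couplings in the class (3). In an $S$ wave the pole lies on sheet II and is composite, up to a probability that vanishes as $|k|^{(m+3)/2}$. Equations (15) and (16) give this probability in terms of one constant. On sheet III the branching fraction follows the parameter-free law (17). In higher partial waves the compositeness remains spread over the whole unit interval.

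The results are asymptotic in $|k|$, and the constant $A$ depends on the distribution of the couplings. They presuppose a pole rather than a triangle singularity [2], stable constituents and short-range forces. Within these conditions, they establish and quantify the argument from proximity used for the $P_c(4450)$. For an individual state on sheet II, a measurement of the ratio of residues in Eq. (6) would fix the molecular probability itself.
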